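\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\l{\lambda}\def\o{\omega}\def\e{\varepsilon}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\begin{document}

\title{Representations of algebraic groups with bounded multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a simple algebraic group in characteristic $p\ge 0$, embedded in a classical group $Y$ by a $p$-restricted irreducible module $W$, and let $V$ be a $p$-restricted irreducible $Y$-module. Suppose that the composition factors of $V\downarrow X$ have multiplicity at most $m$. We prove that either one of $V,W$ has degree at most 2, or both have degree $O(m)$, with an absolute implied constant. There are exactly fourteen exceptional pairs $(X,W)$. The bound for $V$ holds in every characteristic, and the bound for $W$ holds when $p=0$ or $p\gg m^3$.
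\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge0$. For a finite-dimensional module $Z$ for an algebraic group $X$ over $K$, write $m_X(Z)$ for the largest multiplicity of a composition factor of $Z$. If $m_X(Z)=1$, then $Z$ is \emph{multiplicity-free} (MF). We are concerned with triples $(X,Y,V)$ in which $Y$ is a classical group with natural module $W$, the subgroup $X$ is simple and irreducible on $W$, and $V$ is an irreducible $Y$-module.

The triples with $V\downarrow X$ irreducible were determined by Dynkin \cite{Dy} for $p=0$ and by Seitz \cite{Se} in general. Liebeck, Seitz and Testerman proposed the classification of those with $V\downarrow X$ MF, and carried it out in \cite{LST,MF,MF2} when $p=0$ and $X$ has type $A$. The corresponding problem for plethysms was solved in \cite{BBP}. For $p>0$ there are results on principal $A_1$-subgroups \cite{RT}, and on the related problems of MF tensor products \cite{Ma} and small weight multiplicities \cite{BOS}.

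The tables in \cite{MF,MF2} have a notable shape: almost always, if one of $V$ and $W$ is large, then the other lies in the tensor square of a natural module or in an adjoint module. We show that this shape persists for $X$ of every type, in positive characteristic, and when multiplicity 1 is replaced by any bound.

For a simple group of rank $r$ with fundamental dominant weights $\o_i$ (Bourbaki labelling), define the \emph{degree} of a dominant weight by $\deg\sum a_i\o_i=\sum a_id_i$, where
\[
d_i=\begin{cases}\min(i,r+1-i)&\text{in type }A_r,\\
i&\text{in types $B_r,C_r,D_r$, except that $d_{r-1}=r$ in type $D_r$},\\
1&\text{in exceptional types.}\end{cases}
\]
Call a weight \emph{quadratic} if the group is classical and, up to a graph automorphism, the weight has degree at most 2. We write $V_X(\d)$ for the irreducible $X$-module of highest weight $\d$, and $\l_i$ for the fundamental dominant weights of $Y$. When $p=0$, all dominant weights count as $p$-restricted.

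\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be a simple algebraic group over $K$, and let $W=V_X(\d)$, where $\d\ne0$ is $p$-restricted and not quadratic. Let $Y$ be one of $SL(W)$, $Sp(W)$, $SO(W)$ containing the image of $X$. Let $V=V_Y(\l)$ with $\l$ $p$-restricted and $\deg\l\ge3$, and set $m=m_X(V)$.
\begin{itemize}
\item[(i)] Either $\deg\l\le Cm$, or $X,\d$ are as in Table $\ref{tab}$, up to a graph automorphism.
\item[(ii)] If $p=0$ or $p>Cm^3$, then $\deg\d\le Cm$.
\end{itemize}
Conversely, for each row of Table $\ref{tab}$, the weights $\l$ in the last column have unbounded degree, while $m$ remains bounded.
\end{theorem}

\begin{table}[ht]
\caption{The exceptional pairs. Where $\l=c\l_1$ we take $p=0$ and any $c$; in the other rows $p$ runs over all large primes.}\label{tab}
\[
\begin{array}{|l|l|l|l|}
\hline X&\d&Y&\l\\ \hline
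A_1&3\o_1&C_2&\frac{p-1}2\l_2\\
A_1&4\o_1&B_2&\frac{p-1}2\l_1\\
A_5&\o_3&C_{10}&\frac{p-1}2\l_{10}\\
B_3&\o_3&D_4&c\l_1\\
B_4&\o_4&D_8&c\l_1\\
B_5&\o_5&C_{16}&\frac{p-1}2\l_{16}\\
B_6&\o_6&C_{32}&\frac{p-1}2\l_{32}\\ \hline
\end{array}
\qquad
\begin{array}{|l|l|l|l|}
\hline X&\d&Y&\l\\ \hline
C_3&\o_3&C_7&\frac{p-1}2\l_7\\
D_5&\o_5&A_{15}&c\l_1\\
D_6&\o_6&C_{16}&\frac{p-1}2\l_{16}\\
G_2&\o_1&B_3&c\l_1\\
F_4&\o_4&D_{13}&(p-11)\l_1\\
E_6&\o_1&A_{26}&c\l_1\\
E_7&\o_7&C_{28}&\frac{p-1}2\l_{28}\\ \hline
\end{array}
\]
\end{table}

Neither hypothesis on degrees can be dropped. For $p=0$ and $X$ of type $A$, the restriction is MF when $\l=\l_2$ and $\d$ is any multiple of a fundamental weight, and also when $\d=\o_2$ and $\l$ is any multiple of $\l_1$ (see \cite{MF}). The linear bound in (ii) has the correct order, since $m_{A_1}(\wedge^3V_{A_1}(d\o_1))<d$ for $p=0$ and $d \geq 3$.

The five families $c\l_1$ in Table \ref{tab} are due to Kac \cite{Kac}. The other nine live in positive characteristic. They include the pairs $A_1<C_2$, $A_1<B_2$ and $A_5<C_{10}$, which have long but finite lists of MF modules in \cite[Table 2]{MF2}. The symplectic modules $W$ in the table also occur in Knop's classification \cite{Kn}.

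When $W$ is large, the multiplicities grow much faster than in (i).

\begin{theorem}\label{exp}
There is an absolute constant $C$ such that, under the hypotheses of Theorem $\ref{main}$ and in every characteristic,
\[
\min(\deg\l,\ \dim W)\le C\log(2m).
\]
\end{theorem}

We give two consequences. The first carries the corresponding parts of the tables of \cite{LST,MF,MF2} over to large characteristic. The second is a quantitative counterpart of \cite{BBP}.

\begin{coroll}\label{transfer}
Fix the root system of $X$ and an integer $m$. Consider the $p$-restricted weights $\d,\l$ with $\deg\l\ge3$ and $\d\neq 0$ neither quadratic nor in Table $\ref{tab}$. For all sufficiently large $p$, those satisfying $m_X(V_Y(\l))\le m$ are the same as for $p=0$.
\end{coroll}

\begin{coroll}\label{pleth}
Let $\pi,\nu$ be partitions of size at least $3$, and let $m$ be the largest coefficient of a Schur function in the plethysm $s_\pi\circ s_\nu$. Then $|\nu|\le Cm$ and $|\pi|\le C\log(2m)$, for an absolute constant $C$.
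\end{coroll}

We do not know whether the condition on $p$ in Theorem \ref{main}(ii) can be removed. Also, our value of $C$ is very large, so the theorem does not produce explicit lists like those of \cite{MF,MF2}.

To bound $\l$, we localize the dimension argument of \cite{Kac} to the top level of a parabolic subgroup, as in the level analysis of \cite{Se,MF}. The Levi factor is chosen to have rank about $(\deg\l)^{1/3}$, and this makes the estimate independent of the rank of $X$. To bound $\d$, we construct large families of maximal vectors. The construction extends the classical description of seminvariants of binary forms as symmetric functions of differences, and it uses products of maximal vectors in the manner of Brion \cite{Br2}.

Sections \ref{setup}--\ref{prel} contain preliminaries. The maximal vectors are constructed in Section \ref{maxv}, and the pairs in Table \ref{tab} are treated in Section \ref{exc}. The two bounds are proved in Sections \ref{partI} and \ref{partII}.

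\section{General setup}\label{setup}

We take $X$ to be simply connected of rank $r$, and regard $V$ as a module for the simply connected cover of $Y$. Let $B=TU$ be a Borel subgroup of $X$, with positive roots $\Sigma^+$, simple roots $\Pi=\{\a_1,\dots,\a_r\}$, and $\rho=\sum\o_i$. For $\nu=\sum c_i\a_i$ with $c_i\in\mathbb Q$, set $\hgt\nu=\sum c_i$ and $\|\nu\|=\sum|c_i|$. The Weyl module of highest weight $\mu$ is $\Delta(\mu)$, and its character is $\chi(\mu)$. A \emph{maximal vector} is a weight vector fixed by $U$. The coefficients of a dominant weight are its \emph{labels}, and $L(G)$ is the Lie algebra of a group $G$.

With $X,Y,W,V,m$ as in Theorem \ref{main}, put
\[
n=\dim W,\qquad k=\deg\l,\qquad b=\dim B,
\]
and let $g=n-1$, $n/2$ or $n-3$ according as $Y$ is $SL(W)$, $Sp(W)$ or $SO(W)$. Thus $g+1$ is the dual Coxeter number of $Y$. If $Y=SL(W)$, then replacing $V$ by $V^*$ changes neither $k$ nor $m$. So we assume that the nodes $i\le n/2$ contribute at least $k/2$ to $\deg\l$.

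We use the following standard facts.
\begin{itemize}
\item[(F1)] If $QL$ is a parabolic subgroup, the $Q$-fixed space of an irreducible module is the irreducible $L$-module with the same highest weight $\mu$. It is the sum of the weight spaces whose weights differ from $\mu$ by sums of roots of $L$ \cite[II.2.11]{Ja}.
\item[(F2)] A $p$-restricted irreducible module is irreducible for the Lie algebra \cite[II.3.15]{Ja}.
\item[(F3)] If $p\ne2,3$, or the group has type $A$, a $p$-restricted irreducible module has the same set of weights as the Weyl module \cite{Pr}.
\item[(F4)] If $\langle\mu+\rho,\a^\vee\rangle\le p$ for all $\a\in\Sigma^+$, then $\Delta(\mu)$ is irreducible. The highest weights of the composition factors of an indecomposable module are \emph{linked}, that is, conjugate under the dot action of the affine Weyl group \cite[II.5.6, II.6.17]{Ja}.
\item[(F5)] If $Z$ has $t$ independent maximal vectors of weight $\mu$, then $V_X(\mu)$ has multiplicity at least $t$ in $Z$. This holds because taking $U$-fixed points is left exact.
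\end{itemize}

\section{Levels}\label{levels}

Let $J\subseteq\Pi$. Write $\Sigma_J^+$ for the set of positive roots in the span of $J$, and $b(J)=|J|+|\Sigma_J^+|$, so that $b(\Pi)=b$. The \emph{level} of $\nu=\sum c_i\a_i$ is $\ell(\nu)=\sum_{\a_i\notin J}c_i$. Let $W_J$ be the sum of the weight spaces of $W$ of level $\ell(\d)$. By (F1), it is irreducible for the Levi subgroup $L_J$.

Compare weights by the lexicographic order on the pairs $(\ell(\nu),\hgt\nu)$. Choose a basis $w_1,\dots,w_n$ of $W$ consisting of $T$-weight vectors whose weights $\nu_1,\dots,\nu_n$ are weakly decreasing. If $Y$ preserves a form, then the weight spaces for $\nu$ and $-\nu$ are dual, so we can take this to be a standard basis for the form. We use the diagonal torus and the upper triangular Borel subgroup of $Y$. The positive roots of $Y$ then restrict to differences $\nu_i-\nu_j$ with $i<j$. Hence no $T$-weight of $V$ is greater than $\mu_0=\l\downarrow T$.

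\begin{lem}\label{depth}
If $i\le\dim W_J$, then $\d-\nu_i\in\N J$ and $\hgt(\d-\nu_i)\le i\,b(J)$.
\end{lem}

\begin{proof}
The first $\dim W_J$ basis vectors span $W_J$. By (F2), $W_J$ is generated from $w_1$ by the root elements $e_{-\a}$ with $\a\in\Sigma_J^+$. These roots have height at most $b(J)$, so the heights of consecutive weights $\nu_i$ in $W_J$ differ by at most $b(J)$.
\end{proof}

\begin{lem}\label{count}
For a positive integer $R$, let $V(R)$ be the sum of the $T$-weight spaces of $V$ for the weights $\mu_0-\g$ with $\g\in\Z J$ and $\|\g\|\le R$. Then
\[
\dim V(R)\le m\,(2R+1)^{b(J)}.
\]
\end{lem}

\begin{proof}
Fix such a weight $\nu=\mu_0-\g$, and let $V_X(\mu)$ be a composition factor of $V$ in which $\nu$ occurs. Then $\mu-\nu\in\N\Pi$ and $\ell(\mu)\le\ell(\mu_0)=\ell(\nu)$. So $\mu-\nu\in\N J$ and $\ell(\mu)=\ell(\mu_0)$. It follows that $\hgt\mu\le\hgt\mu_0$, and so $\hgt(\mu-\nu)\le R$.

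The multiplicity of $\nu$ in $V_X(\mu)$ is at most the number of ways of writing $\mu-\nu$ as a sum of roots in $\Sigma_J^+$. Summing over $\mu$ gives $\dim V_\nu\le m(R+1)^{|\Sigma_J^+|}$. There are at most $(2R+1)^{|J|}$ choices for $\g$.
\end{proof}

\begin{cor}\label{global}
We have $\dim V\le m\,(7knb)^b$.
\end{cor}

\begin{proof}
Take $J=\Pi$. Lemma \ref{depth} gives $2\hgt\d=\hgt(\d-\nu_n)\le nb$. Hence $\|\nu_i\|\le\hgt\d+\hgt(\d-\nu_i)\le\frac32nb$ for all $i$. Every $T$-weight of $V$ can be written as $\sum x_i\nu_i$ with $\sum|x_i|\le k$. Therefore $V=V(3knb)$.
\end{proof}

\section{Preliminary lemmas}\label{prel}

The first lemma is close to the weight estimates in \cite{MRT}.

\begin{lem}\label{weights}
Let $\kappa=\sum a_i\o_i$ be a $p$-restricted weight for $SL_N$. Suppose that $0\le a_i'\le a_i$ and $e=\sum ia_i'\le N$. Then the irreducible module of highest weight $\kappa$ has at least $\binom Ne$ distinct weights that differ from $\kappa$ by a sum of at most $e$ roots.
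\end{lem}

\begin{proof}
View $\kappa'=\sum a_i'\o_i$ as a partition of $e$. It dominates $(1^e)$, so each weight $\nu$ of $\wedge^e(K^N)$ is a weight of $\Delta(\kappa')$. Also $\kappa'-\nu$ is a sum of at most $e$ roots. The weight polytope of $\kappa$ is the sum of those of $\kappa'$ and $\kappa-\kappa'$, so $\kappa-\kappa'+\nu$ is a weight of $\Delta(\kappa)$. Now apply (F3).
\end{proof}

\begin{lem}\label{growth}
If $10\le t\le r/3$, there is a subset $J\subseteq\Pi$ with $b(J)\le2t^2$ and $\dim W_J\ge\binom t3$. Consequently $b\le C_1n^{2/3}$ for an absolute constant $C_1$.
\end{lem}

\begin{proof}
As $r\ge30$, the group $X$ is classical and $\deg\d\ge3$.

Suppose first that $\d$ has a nonzero label at a node $i$ with $d_i\ge3$. If $X=A_r$ or $i\le r-4$, let $J$ be a subdiagram of type $A_t$ containing the nodes $i-2,\dots,i+2$. The orbit of $\d$ under the Weyl group of $J$ has size at least $\binom{t+1}3$. Otherwise let $J$ consist of the last $t$ nodes. This orbit then has size at least $2^{t-3}\ge\binom t3$.

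Now suppose that all nonzero labels are at nodes with $d_i\le2$. Let $J$ consist of the first $t$ nodes, together with the last $t$ nodes if $X=A_r$. By reducing labels we obtain from $\d$ a weight of degree $e_1+e_2\in\{3,4\}$, where $e_1,e_2$ are the contributions of the two ends of the diagram. Applying Lemma \ref{weights} to each factor of $L_J$ gives $\dim W_J\ge\binom{t+1}{e_1}\binom{t+1}{e_2}\ge\binom t3$.

In all cases $b(J)\le t^2+3t\le 2t^2$. For the last assertion, take $t=\lfloor r/3\rfloor$ when $r\ge30$.
\end{proof}

The next lemma is a finite-dimensional analogue of Joseph's lower bound for Gelfand--Kirillov dimension \cite{Jo}.

\begin{lem}\label{heis}
Assume $p\ne2,3$, and let $a$ be the largest label of $\l$. Then $\dim V\ge(a/4g)^g$.
\end{lem}

\begin{proof}
Let $e,h,f$ be the standard basis of the $\mathfrak{sl}_2$ in $L(Y)$ attached to the highest root. Let $t$ be maximal such that $e^t\ne0$ on $V$. If $p>0$, then $t<p$.

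We first show that $t\ge a/2$. All composition factors of $V$ for this $\mathfrak{sl}_2$ have highest weight at most $t$, so $h$ has at most $2t+1$ eigenvalues. On the other hand, let $\b$ be a simple root of $Y$ with label $a$, and let $\theta$ be a long root not orthogonal to $\b$. The weights $\l-j\b$ for $0\le j\le a$ give $a+1$ distinct eigenvalues of $h_\theta$, which is conjugate to $h$. Hence $t\ge a/2$.

The piece of degree 1 in the grading of $L(Y)$ by the highest coroot has dimension $2g-2$. The bracket gives it a nondegenerate alternating form with values in $Ke$. Choose bases $(x_i)$ and $(y_i)$ of this piece with $[y_i,x_j]=\d_{ij}e$. We claim that the ordered monomials $x^Ie^jh^u$ with $|I|+j+u\le t$ are linearly independent in $\End(V)$.

Suppose that $\sum c_{I,j,u}\,x^Ie^jh^u=0$ is a nontrivial relation. Let $u$ be the largest exponent of $h$ that occurs. Since $e$ commutes with the $x_i$, applying $(\ad e)^u$ gives
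\[
(-2)^uu!\sum_{I,j}c_{I,j,u}\,x^Ie^{j+u}=0.
\]
Choose $I$ occurring here with $|I|$ maximal, and apply $\prod_i(\ad y_i)^{I_i}$. The factorials that arise are nonzero, so $\sum_jc_{I,j,u}\,e^{j+u+|I|}=0$. This is impossible, as $e$ is nilpotent and $e^t\ne0$.

Hence $(\dim V)^2\ge\binom{t+2g}{2g}\ge(t/2g)^{2g}$.
\end{proof}

\begin{lem}\label{small}
If $p=0$ and $X,\d$ are not in Table $\ref{tab}$, then $g>b$.
\end{lem}

\begin{proof}
Suppose $g\le b$. If $X=A_1$, this forces $n\le5$, and $\d$ is in the table. Otherwise $n\le2b=\dim X+r$. By \cite{Lu}, the non-quadratic modules satisfying this inequality and not in the table are, up to graph automorphisms,
\[
(A_2,3\o_1),\quad(A_r,\o_3)\ (r=6,7,8),\quad(A_7,\o_4),\quad(D_7,\o_7),\quad(D_8,\o_8),
\]
and the adjoint modules of the exceptional groups. None of these is symplectic, and each has $n>b+3$. So $g>b$.
\end{proof}

\begin{lem}\label{dimdeg}
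If $p\ne2,3$ and $\mu$ is $p$-restricted, then $\dim V_X(\mu)>\deg\mu$.
\end{lem}

\begin{proof}
By (F3), there are weights of $2\hgt\mu+1$ different heights. Also $2\hgt\o_i\ge d_i$ for all $i$.
\end{proof}

\section{Maximal vectors in tensor powers}\label{maxv}

In this section $G$ is a simply connected simple group of classical type over $\C$. We use the notation of Section \ref{setup} for $G$, and write $V(\d)=V_G(\d)$. Here $\d$ is any dominant weight and $k\ge2$ is any integer. Let $H=\{u\in\C^k:\sum u_j=0\}$, a module for the symmetric group $S_k$.

\begin{prop}\label{family}
There are elements $\b_s\in\N\Pi$, for $0\le s\le\frac13\deg\d$, such that the following hold.
\begin{itemize}
\item[(i)] The $\b_s$ are strictly increasing in the dominance order, and $\hgt\b_s\le2s^2$.
\item[(ii)] The space of maximal vectors of weight $k\d-\b_s$ in $V(\d)^{\otimes k}$ has an $S_k$-submodule isomorphic to $S^s(H)$.
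\end{itemize}
\end{prop}

\begin{proof}
Let $v^-$ be a lowest weight vector of $V(\d)^*$. Sending $w$ to the function $z\mapsto\langle w,zv^-\rangle$ embeds $V(\d)$ in $\C[U]$, with $U$ acting by left translation. Under these embeddings $V(\d)V(\d')=V(\d+\d')$, and weights add. So $V(\d)^{\otimes k}$ is a space of functions on $U^k$.

Call a triple $(\d,s,\b)$ \emph{good} if there is a function $F(u;z_1,\dots,z_k)$ on $H\times U^k$, which is a homogeneous polynomial of degree $s$ in $u$, with the following properties.
\begin{itemize}
\item[(a)] For each $u$, the function $F(u;\cdot)$ is a $U$-fixed vector of weight $k\d-\b$ in $V(\d)^{\otimes k}$.
\item[(b)] $F$ is unchanged when the $u_j$ and the $z_j$ are permuted simultaneously.
\item[(c)] There is a nonzero polynomial $P$ on $L(U)$ such that, for all $\xi\in L(U)$ and $y\in\C^k$,
\[
F(u;\exp(\e y_1\xi),\dots,\exp(\e y_k\xi))=\e^sP(\xi)\Big(\sum_ju_jy_j\Big)^s+O(\e^{s+1}).
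\]
\end{itemize}
In this situation, $u^s\mapsto F(u;\cdot)$ defines an $S_k$-homomorphism from $S^s(H)$ to the space of maximal vectors of weight $k\d-\b$. It is injective by (c), because the $s$th powers of linear forms span the dual of $S^s(H)$.

Multiplying functions shows that a sum of good triples is good. We now produce good triples $(\o_i,s,\b)$ for all $0\le s\le s_i$, where $s_i=\lfloor r/2\rfloor$ for a spin node and $s_i=d_i$ otherwise. In each case $\hgt\b\le2s^2$, and $\b$ increases by a positive root when $s$ increases by 1. Since $s_i\ge d_i/3$, the proposition then follows by writing $\d$ as a sum of fundamental weights and raising their parameters one at a time.

\emph{Case $G=SL_N$.} Write $z\in U$ in block form $\left(\begin{smallmatrix}z_{11}&z_{12}\\0&z_{22}\end{smallmatrix}\right)$, with diagonal blocks of sizes $i$ and $N-i$. Put $x(z)=z_{12}z_{22}^{-1}$. Then $V(\o_i)$ is spanned by the minors of $x(z)$ of all sizes, including 1. Left translation by $z'$ sends $x$ to $(z_{11}'x+z_{12}')(z_{22}')^{-1}$. Let $D_s$ be the minor formed from the last $s$ rows and the first $s$ columns, and set
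\[
F=D_s\Big(\sum_ju_j\,x(z_j)\Big).
\]
As a function of any one $x(z_j)$, this is a linear combination of minors, so $F\in V(\o_i)^{\otimes k}$. It is $U$-fixed, since $\sum u_j=0$ and $D_s$ is invariant under left and right multiplication by upper unitriangular matrices. Property (b) is clear, and (c) holds with $P(\xi)=D_s(\xi_{12})$. Here $\b=\sum_{j=1}^s(\epsilon_{i+1-j}-\epsilon_{i+j})$ in the usual coordinates, of height $s^2$.

\emph{Case $G=Sp_N$ or $Spin_N$, with $i$ not a spin node.} Take the form to be antidiagonal, so that $U$ consists of upper unitriangular matrices. Restriction of functions maps the $SL_N$-module $V(\o_i)$ onto the $G$-module $V(\o_i)$. We restrict the function $F$ just constructed. The roots $\epsilon_{i+1-j}-\epsilon_{i+j}$ restrict to positive roots of $G$ of no greater height. So it only remains to see that $P$ is nonzero on $L(U)$.

The entries of the $s\times s$ corner of $\xi_{12}$ are arbitrary, apart from one square block of size $\max(0,s-N+2i)$. After reordering columns, this block is symmetric in the symplectic case and skew-symmetric in the orthogonal case. In the latter case $N-2i\ge3$, so a block of odd size can be enlarged by one row and one column to an invertible skew-symmetric block. Thus the corner can be chosen invertible.

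\emph{Case of a spin node.} Let $G=D_r$. By symmetry we may take $i=r$. The open $U$-orbit on the spinor variety is the space of skew-symmetric $r\times r$ matrices $x$. The group $U$ acts on it by maps $x\mapsto AxA^t+x_0$ with $A$ upper unitriangular, and $V(\o_r)$ is spanned by the Pfaffians of the principal submatrices of $x$. Define $F$ as before, replacing $D_s$ by the Pfaffian of the last $2s$ rows and columns. The same reasoning gives (a)--(c), with $\b=\epsilon_{r-2s+1}+\dots+\epsilon_r$, of height $s(2s-1)$.

For $G=B_r$, restrict this function from $D_{r+1}$. The two groups have the same spin module and the same spinor variety, with the same open $U$-orbit. So $P$ remains nonzero. Heights are unchanged by the restriction.
\end{proof}

For a partition $\pi$, let $S_\pi$ denote the corresponding Schur functor.

\begin{cor}\label{schur}
Let $\pi$ be a partition of $k\ge3$, and let $0\le s\le\frac13\deg\d$. Then $S_\pi V(\d)$ has at least $\lfloor(s-k^2)/6\rfloor$ independent maximal vectors of the same weight.
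\end{cor}

\begin{proof}
The symmetric algebra $S(H)$ is free over its invariant ring $\C[e_2,\dots,e_k]$, where $e_j$ has degree $j$. The coinvariant algebra is the regular representation of $S_k$, and lies in degrees at most $\binom k2$. Multiplying a generator by the monomials $e_2^ie_3^j$ shows that each irreducible $S_k$-module occurs at least $\lfloor(s-k^2)/6\rfloor$ times in $S^s(H)$. Now use Proposition \ref{family}(ii).
\end{proof}

\section{The cases in Table \ref{tab}}\label{exc}

Here we establish the converse assertion of Theorem \ref{main}.

\begin{thm}\label{converse}
Let $X,\d,Y,\l$ be as in a row of Table $\ref{tab}$. Then $m_X(V_Y(\l))$ is bounded independently of $c$ or $p$.
\end{thm}

If $\l=c\l_1$ and $p=0$, then $V$ is a summand of $S^c(W)$, which is MF by \cite[Theorem 3]{Kac}. The two rows with $X=A_1$ describe the same triple, since $B_2\cong C_2$. For the remaining rows we use the following lemma.

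\begin{lem}\label{decomp}
Fix the type of $X$ and a constant $A$. Let $p$ be large, and let $Z$ be an $X$-module with $\ch Z=\sum c_\mu\chi(\mu)$, where $|c_\mu|\le A$, and $c_\mu=0$ unless $\hgt\mu\le Ap$. Then $m_X(Z)$ is bounded independently of $p$.
\end{lem}

\begin{proof}
The dominant weights of height at most $Ap$ lie in the closures of boundedly many alcoves, so boundedly many of them lie in each linkage class. For large $p$, Lusztig's character formula holds in these alcoves \cite{AJS}. With the translation principle \cite[II.7]{Ja}, it expresses the decomposition numbers of these $\Delta(\mu)$ in terms of a fixed finite set of Kazhdan--Lusztig polynomials.
\end{proof}

\begin{lem}
Theorem $\ref{converse}$ holds if $X=F_4$.
\end{lem}

\begin{proof}
For $j<p$, the Laplacian $\partial:S^j(W)\to S^{j-2}(W)$ is onto. Let $H^j$ be its kernel, and let $q\in S^2(W)$ be the invariant. For $f\in H^j$ we have $\partial(qf)=(52+4j)f$, which vanishes when $j=p-13$. So $V$ is a composition factor of $Z=H^{p-11}/qH^{p-13}$. The character of $Z$ is the coefficient of $t^{p-11}$ in $(1-t^2)^2\sum_jt^j\ch S^j(W)$.

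In characteristic zero, $S(W)^U$ is a polynomial ring on generators whose degrees and weights are $(1,\o_4)$, $(2,\o_4)$, $(3,\o_3)$, $(2,0)$ and $(3,0)$ (see \cite{Br1}). So only the characters $\chi(i\o_4+j\o_3)$ occur in the above series, and their coefficients are
\[
t^{i+3j}\,(1-t^{i+1})\,\frac{1+t}{1-t^3}.
\]
This power series has coefficients $0,\pm1$, so Lemma \ref{decomp} applies.
\end{proof}

\begin{lem}
Theorem $\ref{converse}$ holds if $Y$ has type $C$.
\end{lem}

\begin{proof}
Choose a maximal parabolic subgroup $QL\ge B$ of $X$ with
\[
L'=1,\ A_4,\ B_4,\ B_5,\ A_2,\ D_5,\ E_6\qquad\text{for}\qquad X=A_1,\ A_5,\ B_5,\ B_6,\ C_3,\ D_6,\ E_7,
\]
respectively. No weight of $W$ has level 0, so $W=W^+\oplus W^-$ according to the sign of the level. By \cite{ZS}, $V$ is a summand of a module $Z$ of dimension $p^{n/2}$ with
\[
\ch Z=\prod_\nu e^{-(p-1)\nu/2}\,\frac{1-e^{p\nu}}{1-e^\nu},
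\]
where $\nu$ runs over the weights of $W^+$. Let $R=S(W^+)$, taken in characteristic zero. By Weyl's character formula and Lemma \ref{decomp}, it suffices to show that $\ch R\cdot\prod_{\a\in\Sigma^+}(1-e^\a)$ has bounded coefficients. By Weyl's formula for $L$, this will follow if
\begin{equation}\label{euler}
\ch R\cdot\sum_i(-1)^i\ch\wedge^iL(Q)
\end{equation}
has bounded coefficients when written in terms of irreducible characters of $L$.

We shall find an $L$-homomorphism $L(Q)\to S^2(W^+)$ whose image generates an ideal $I$ of $R$ such that $R/\sqrt I$ is MF for $L$. Given this, (\ref{euler}) is the Euler characteristic of the associated Koszul complex. Its homology groups are finitely generated $R/I$-modules. So they have finite filtrations by quotients of modules $(R/\sqrt I)\otimes E$ with $E$ finite-dimensional, and such a module has multiplicities at most $\dim E$. This gives the required bound.

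For $X=A_5,B_5,D_6$, take the zero homomorphism, since $R$ itself is MF by \cite{Kac}.

For $X=A_1,C_3,E_7$, we have $W^+=W_1\oplus W_3$, with levels in the ratio $1:3$. Here $\dim W_3=1$, and $\dim W_1=1,6,27$ respectively. If $X=A_1$, then $L(Q)\cong S^2(W_1)$ and $R/\sqrt I=S(W_3)$. In the other two cases $L(Q)$ is isomorphic to the complement of the Cartan square in $S^2(W_1)$. Then $R/\sqrt I$ is the sum, over $i,j\ge0$, of the $i$th Cartan power of $W_1$ tensored with $W_3^{\otimes j}$. These summands are distinguished by their restrictions to $L'$ and their levels.

Finally, let $X=B_6$. Then $W^+$ is the spin module for $B_5$, and $L(Q)$ is the 11-dimensional summand of $S^2(W^+)$. Identify the dual of $W^+$ with $\wedge(\C^5)$, and write its elements as $z_0+\dots+z_5$. Where $z_0\ne0$, the unipotent radical of a parabolic subgroup of $B_5$ with Levi factor of type $A_4$ moves each point to a unique point with $z_1=z_2=0$. At such a point the eleven quadrics say that $z_4=z_5=0$ and that $z_3$ is decomposable. Hence a Borel subgroup of $L$ has a dense orbit on the part of the zero set of $I$ where $z_0\ne0$. Every irreducible component of the zero set is $L$-stable, so meets this part. Therefore the zero set is a spherical $L$-variety, and $R/\sqrt I$ is MF.
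\end{proof}

This completes the proof of Theorem \ref{converse}.

\section{Proof of Theorem \ref{main}, part I: the weight $\l$}\label{partI}

Adopt the hypotheses of Theorem \ref{main}. We shall prove

\begin{thm}\label{large}
There is an absolute constant $N_0$ such that, if $\min(k,n)\ge N_0$, then $m\ge2^{\min(k,n)/20}$ and $m\ge k$.
\end{thm}

This implies Theorem \ref{exp}. It follows from the next three lemmas, in which $k$ and $n$ are assumed to be larger than a suitable absolute constant.

\begin{lem}
If $k\le n/8$, then $m\ge2^{k/4}$.
\end{lem}

\begin{proof}
Let $t=\lceil3k^{1/3}\rceil+10$, so that $\binom t3\ge2k$. If $r\ge3t$, take $J$ as in Lemma \ref{growth}. Otherwise take $J=\Pi$. In both cases $\dim W_J\ge2k$ and $b(J)=O(k^{2/3})$.

Choose the basis of $W$ as in Section \ref{levels}, and consider the subgroup $SL_{2k}$ of a Levi subgroup of $Y$ acting on $\langle w_1,\dots,w_{2k}\rangle$. The labels of $\l$ at nodes $i\le k$ contribute some $e\in[k/2,k]$ to its degree. By (F1) and Lemma \ref{weights}, $V$ has at least $\binom{2k}e\ge2^{k/2}$ distinct weights that differ from $\l$ by a sum of at most $k$ roots of $SL_{2k}$.

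By Lemma \ref{depth}, each root of $SL_{2k}$ restricts to an element $\g\in\Z J$ with $\|\g\|\le4k\,b(J)$. So Lemma \ref{count} gives
\[
2^{k/2}\le m\,\big(8k^2b(J)+1\big)^{b(J)}=m\cdot2^{O(k^{2/3}\log k)}.\qedhere
\]
\end{proof}

\begin{lem}
If $n/8<k\le n^{10}$, then $m\ge2^{n/20}$.
\end{lem}

\begin{proof}
We claim that $\dim V\ge2^{n/16}$. Let $N=n$ if $Y=SL(W)$, and $N=\lfloor n/2\rfloor$ otherwise. If $Y\ne SL(W)$ and $\l$ has a nonzero label at a node $i>N/2$, then the Weyl group orbit of $\l$ has size at least $2^{i-1}$, and the claim holds.

In all other cases the nodes $i\le N/2$ contribute at least $n/16$ to $\deg\l$. By reducing labels, we can apply Lemma \ref{weights} to the subgroup $SL_N$ with $n/16\le e\le N/2$. Then $\dim V\ge\binom Ne\ge2^e$, proving the claim.

By Corollary \ref{global} and Lemma \ref{growth}, we also have $\dim V\le m\cdot2^{O(n^{2/3}\log n)}$.
\end{proof}

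\begin{lem}
If $k>n^{10}$, then $m\ge k^{n/5}$.
\end{lem}

\begin{proof}
The largest label $a$ of $\l$ is at least $k/n^2$. In particular $p\ne2,3$. Since $n/2\le g\le n$, Lemma \ref{heis} gives $\dim V\ge(k/4n^3)^{n/2}\ge k^{n/4}$. Corollary \ref{global} gives $\dim V\le mk^{2b}$, and $b\le C_1n^{2/3}$.
\end{proof}

We can now prove Theorem \ref{main}(i). By Theorem \ref{large}, we may assume that $n<N_0$. The rank of $X$ and the labels of $\d$ are less than $n$, so there are finitely many possibilities for the type of $X$ and for $\d$. Choose $p_1>3$ such that for $p>p_1$ all these modules $W$ are Weyl modules, and carry the same type of form as in characteristic zero.

If $0<p\le p_1$, then $k\le p_1N_0^2$, since $\l$ is $p$-restricted. Otherwise, if $X,\d$ are not in Table \ref{tab}, then $g\ge b+1$ by Lemma \ref{small}. Lemma \ref{heis} and Corollary \ref{global} now give
\[
m\ge\frac{(k/4gn^2)^g}{(7knb)^b}\ge c_0k,
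\]
where $c_0>0$ depends only on $N_0$. This proves (i).

\section{Proof of Theorem \ref{main}, part II: the weight $\d$}\label{partII}

Let $D=C_2m$, where $C_2$ is a sufficiently large absolute constant divisible by 1200. Suppose that
\[
\deg\d\ge D,\qquad\text{and}\qquad p=0\ \text{ or }\ p>4D^3.
\]
We shall derive a contradiction, which will prove Theorem \ref{main}(ii).

By Lemma \ref{dimdeg} we have $n>D$. So for $C_2$ large, Theorem \ref{exp} gives $k\le C\log(2m)$, and hence
\begin{equation}\label{ksmall}
k^2\le D/2400.
\end{equation}

\begin{lem}\label{choose}
There are a connected subset $J\subseteq\Pi$ of classical type, a dominant weight $\d'$ for $L_J'$, and a $B$-stable subspace $M\subseteq W_J$, such that the following hold.
\begin{itemize}
\item[(i)] $\deg\d'\ge D/400$.
\item[(ii)] $M\cong\Delta(\d')$ as modules for $U\cap L_J$, with weight $\d-\b$ corresponding to $\d'-\b$.
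\item[(iii)] $k<\dim M\le n/2$, and $M$ is totally singular if $Y\ne SL(W)$.
\item[(iv)] Either $|J|=1$, or $X$ is classical and all labels of $\d$ are less than $D/100$.
\end{itemize}
\end{lem}

\begin{proof}
The inequality $\dim M>k$ will follow from (i), (ii), (\ref{ksmall}) and Lemma \ref{dimdeg}.

Suppose first that a simple root $\a$ has label $a\ge D/100$, and take $J=\{\a\}$. As $\d$ is $p$-restricted, $W_J$ is the space of polynomials of degree at most $a$ in one variable, on which the root subgroup acts by translation. Let $M$ consist of those of degree at most $\lfloor a/3\rfloor$, and let $\d'$ have label $\lfloor a/3\rfloor$. All weights of $M$ are positive on $\a^\vee$, and the conclusion follows.

Now suppose that all labels are less than $D/100$. Then $\sum d_i>100$, so $X$ is classical of rank at least 14. Let $\d'$ be the restriction of $\d$ to $L_J'$, where $J$ is chosen as follows.
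\begin{itemize}
\item If $r\le4D$, delete $\a_1$ from $\Pi$, and also $\a_r$ if $X=A_r$. Each remaining $d_i$ drops by 1, so $\deg\d'\ge\frac12(D-D/50)$.
\item If $r>4D$ and all nonzero labels are at nodes with $d_i\le D/2$, take the first $D$ nodes or the last $D$ nodes. One of these choices gives $\deg\d'\ge D/2$.
\item If $r>4D$ and there is a nonzero label at a node $i$ with $d_i>D/2$, take the nodes $i-D/2+1,\dots,i+D/2$. If however $X\ne A_r$ and $i>r-3D/4$, take the last $D$ nodes instead. Then $\deg\d'\ge D/4$.
\end{itemize}
Put $M=W_J$. Since $|J|\le4D$, the values of $\d'+\rho$ on the coroots of $L_J$ are at most $8D(D/100+1)$. So (F4) gives (ii).

Let $w_0$ be the longest element of the Weyl group. In each case $\bar J=J\cup(-w_0J)$ is a proper subset of $\Pi$. The level function of $\bar J$ is positive on $\d$ and is negated by $w_0$. So $W_{\bar J}$ is totally singular when there is a form, and it meets its image under $w_0$ trivially. As $M\subseteq W_{\bar J}$, this gives (iii).
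\end{proof}

Put $s_0=D/1200$, and apply Section \ref{maxv} to the complex group of type $J$ and the weight $\d'$. The module $M$ is the reduction of a lattice in $V(\d')$. The maximal vectors of a given weight in a tensor power of this lattice form a pure sublattice, so their reductions remain independent. Since $p=0$ or $p>k$, the same holds for Schur functors of degree at most $k$. The unipotent radical of the parabolic subgroup of $X$ attached to $J$ acts trivially on $M$, so the resulting vectors are maximal for $X$.

Thus Corollary \ref{schur} with (\ref{ksmall}), and Proposition \ref{family} applied to tensor squares, give the following.

\begin{lem}\label{reduce}
{\rm(i)} If $3\le|\pi|\le k$, then $S_\pi M$ has at least $\lfloor s_0/12\rfloor$ independent maximal vectors of the same weight.

{\rm(ii)} For $0\le s\le s_0$, there is a maximal vector of weight $2\d-\b_s$ in $S^2(W)$ if $s$ is even, and in $\wedge^2(W)$ if $s$ is odd.
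\end{lem}

Let $\pi$ be the partition formed from the labels of $\l$ at the nodes $i\le k$. Then $|\pi|=k$ if $Y\ne SL(W)$, and $k/2\le|\pi|\le k$ if $Y=SL(W)$.

\begin{lem}
We have $|\pi|\le2$.
\end{lem}

\begin{proof}
The stabilizer of $M$ in $Y$ is a parabolic subgroup containing the image of $B$. By (F1) and Lemma \ref{choose}(iii), the fixed space in $V$ of its unipotent radical is $S_\pi M\otimes V_1$. Here $V_1$ is a module for $GL(W/M)$ if $Y=SL(W)$, and is trivial otherwise. By the Lie--Kolchin theorem, $V_1$ contains a $B$-eigenvector. If $|\pi|\ge3$, then Lemma \ref{reduce}(i) and (F5) give $m\ge\lfloor s_0/12\rfloor$, which is false for $C_2$ large.
\end{proof}

It follows that $Y=SL(W)$, $|\pi|=2$ and $k\in\{3,4\}$. So $\l$ is the highest weight of $A\otimes A'$, where
\[
A\in\{S^2(W),\ \wedge^2(W)\},\qquad A'\in\{W^*,\ S^2(W^*),\ \wedge^2(W^*)\}.
\]

\begin{lem}\label{blocks}
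We have $\dim\End_X(A)\ge s_0/4-1$.
\end{lem}

\begin{proof}
Normalize the invariant inner product so that short roots have squared length 2. Define the integers
\[
q_s=|2\d+\rho|^2-|2\d-\b_s+\rho|^2=2(2\d+\rho,\b_s)-(\b_s,\b_s)\qquad(0\le s\le s_0).
\]
If $2\d-\b_s$ and $2\d-\b_{s'}$ are linked, then $q_s\equiv q_{s'}\bmod p$. (For $p=0$, read linkage and congruence as equality.)

If $J=\{\a\}$ and $\a$ has label $a$, then $\b_s=s\a$ and $q_s=(\a,\a)\,s(2a+1-s)$. So each residue occurs at most twice.

Otherwise all labels of $\d$ are less than $D/100$, and so $q_s\le2D\hgt\b_s\le4D^3$. The weights $2\d-\b_s$ are dominant and strictly decreasing, so the $q_s$ are non-negative and strictly increasing. Hence they are distinct modulo $p$.

By Lemma \ref{reduce}(ii), the composition factors of $A$ therefore lie in at least $s_0/4-1$ linkage classes. By (F4), $A$ has at least this many indecomposable summands.
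\end{proof}

\begin{lem}\label{mixed}
We have $m\ge\dim\End_X(A)-3$.
\end{lem}

\begin{proof}
Put $t=\dim\End_X(A)$. Since $A$ is a summand of $W\otimes W$,
\[
\dim\Hom_X(W,A\otimes W^*)=\dim\Hom_X(W\otimes W,A)\ge t.
\]
So $A\otimes W^*$ has $t$ independent maximal vectors of weight $\d$. If $A'=W^*$, put $\mu=\d$ and $Z=W$.

Otherwise let $v^*\in W^*$ be a maximal vector, of weight $\d^*$, and put $\mu=\d+\d^*$ and $Z=W\otimes W^*$. Multiplication by $v^*$ is a $U$-homomorphism $A\otimes W^*\to A\otimes A'$, with kernel contained in $A\otimes v^*$. If $x\otimes v^*$ is a maximal vector of weight $\d$, then $x$ is a maximal vector of weight $\d-\d^*$. This weight is dominant of height 0, so it is 0, and $x$ is fixed by $X$. The fixed space of $X$ on $A$ has dimension at most 1.

In all cases, therefore, $V_X(\mu)$ has multiplicity at least $t-1$ in $A\otimes A'$.

As a $Y$-module, $A\otimes A'$ is a tensor product of irreducible Weyl modules, so it has a Weyl filtration \cite[II.4.21]{Ja}. This has a submodule $\Delta\cong\Delta(\l)$, and by Pieri's rule the quotient has character at most $\ch Z$. With respect to the nondegenerate contravariant form on $A\otimes A'$, the radical of $\Delta$ lies in $\Delta^\perp$, which has the same character as the quotient. Hence
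\[
\ch(A\otimes A')-\ch V\le2\ch Z.
\]
The $T$-weight $\mu$ has multiplicity 1 in $Z$. So $V_X(\mu)$ has multiplicity at least $t-3$ in $V$.
\end{proof}

Lemmas \ref{blocks} and \ref{mixed} give $m\ge C_2m/4800-4$, which is false for $C_2$ large. This contradiction completes the proof of Theorem \ref{main}.

It remains to deduce the corollaries. In Corollary \ref{transfer}, Theorem \ref{main} confines $\d,\l$ to a fixed finite set, both for $p=0$ and for $p>Cm^3$. For large $p$, the Weyl modules for these weights are irreducible by (F4), as are the Weyl modules for $X$ whose characters occur in the restrictions. So the multiplicities agree with those in characteristic zero. For Corollary \ref{pleth}, apply Theorems \ref{main} and \ref{exp} with $p=0$, $X=SL(E)$, $W=S_\nu E$, $Y=SL(W)$ and $V=S_\pi W$, where $\dim E$ is large.

\end{document}
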